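\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\field}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Buchsbaumness and almost Buchsbaumness of linear sections of Stanley--Reisner rings}
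\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Stanley--Reisner ring of a complex with isolated singularities, modulo any number of generic linear forms, is Buchsbaum, and when it is quasi-Buchsbaum. For two forms, the answer corrects a theorem and disproves a conjecture of Sawaske. We also give criteria for complexes with arbitrary singularities. Finally, for isolated singularities we compute the Hilbert series of every Artinian reduction by linear forms. In the generic case it depends only on the $f$-vector and the homeomorphism type.
\end{abstract}

\section{Introduction}

The face numbers of a triangulated sphere or manifold are usually studied by cutting its Stanley--Reisner ring with linear forms, one at a time. This works because the ring is Cohen--Macaulay or Buchsbaum, and both properties survive each cut. It leads to the formulas of Stanley \cite{St} and Schenzel \cite{Sch} for the Hilbert series of an Artinian reduction.

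One singular vertex destroys the Buchsbaum property, but a linear section may regain it. Let $\Delta$ be a $(d-1)$-dimensional complex on the vertex set $V$, and let $R=\field[\Delta]$ be its Stanley--Reisner ring over an infinite field. For generic linear forms $\Theta=(\theta_1,\dots,\theta_m)$, write $R^m=R/\Theta R$. Miller, Novik, and Swartz \cite{MNS} showed that $R^1$ is Buchsbaum when $\Delta$ has homologically isolated singularities. Sawaske \cite{Sa17} proved the converse and went on to study $R^2$. The main theorem of \cite{Sa17} asserts that, for a connected complex with isolated singularities, $R^2$ is quasi-Buchsbaum exactly when the singularities are generically isolated. That paper conjectures that $R^2$ is Buchsbaum only in the homologically isolated case, and it asks for criteria covering singularities of higher dimension.

We classify both properties for every $m$, with no assumption on connectivity or depth. Let $p_v\in\field^m$ be the vector of coefficients of $x_v$ in $\Theta$, and let $\Lambda$ be the exterior algebra of $\field^m$. Let $U^q_v\subseteq\tilde H^q(\Delta)$ be the image of the $q$th local cohomology of the space $\|\Delta\|$ at the vertex $v$, and put
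\[
J^q=\sum_{v\in V}p_v\Lambda\otimes U_v^q\ \subseteq\ \Lambda\otimes\tilde H^q(\Delta).
\]
A \textbf{syzygy of type $(q,b)$} is a family of elements $y_v\in\Lambda_b\otimes U^q_v$ with $\sum_v p_vy_v=0$. Let $E$ be the exterior algebra on independent generators $e_v$, $v\in V$, and let $I$ be the kernel of the map $E\to\Lambda$, $e_v\mapsto p_v$. A syzygy \textbf{lifts modulo $I^c$} if its entries have preimages $\tilde y_v\in E_b\otimes U_v^q$ with $\sum_ve_v\tilde y_v\in I^c\otimes\tilde H^q(\Delta)$. We say that $\Theta$ is in \textbf{general position} if any $m$ of the $p_v$ are linearly independent.

\begin{theorem}\label{mainThm}
Let $\Delta$ have isolated singularities, let $1\le m<d$, and let $\Theta$ be in general position.
\begin{enumerate}
\item $R^m$ is quasi-Buchsbaum if and only if every syzygy of type $(q,b)$ with $m-1\le q+b\le d-2$ has all of its entries in $J^q$.
\item $R^m$ is Buchsbaum if and only if every such syzygy lifts modulo $I^{q+b+3-m}$.
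\end{enumerate}
\end{theorem}

These are finitely many conditions of linear algebra. The first is an exterior analog of Lech's notion of independent elements \cite{Lech}. For $m=1$ both reduce to homological isolation. For $m=2$ they take the following form, in which $W_v^q=U_v^q\cap\sum_{w\ne v}U_w^q$.

\begin{theorem}\label{twoThm}
Let $\Delta$ have isolated singularities, let $d\ge3$, and let $\theta_1,\theta_2$ be generic.
\begin{enumerate}
\item $R^2$ is quasi-Buchsbaum if and only if the singularities are generically isolated and
\[
\sum_{v}\dim W_v^q=2\dim\Big(\sum_vW_v^q\Big)\qquad\text{for all }q\le d-3.
\]
\item $R^2$ is Buchsbaum if and only if the singularities are generically isolated and, for each $q\le d-3$, the space $\tilde H^q(\Delta)$ has a basis that contains a basis of every $U_v^q$.
\end{enumerate}
\end{theorem}

We will see that for every $d\ge 4$ none of the implications
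\begin{align*}
\text{homologically isolated}&\ \Rightarrow\ R^2\text{ Buchsbaum}\\
&\ \Rightarrow\ R^2\text{ quasi-Buchsbaum}\ \Rightarrow\ \text{generically isolated}
\end{align*}
can be reversed. In particular, \cite[Conjecture 6.4]{Sa17} is false, and so is the ``if'' direction of \cite[Theorem 1.1]{Sa17}. Examples \ref{threePoints} and \ref{suspension} verify these two failures independently of our theorems.

The method is not limited to isolated singularities. Theorem \ref{generalThm} characterizes both properties for every complex and every $m<d$ in terms of simplicial cochains. To state its main consequences, let $\mm$ be the irrelevant ideal and let $E_L\subseteq E$ be the exterior algebra of $L=I\cap E_1$. Consider the graded $E$-module $\HH$ given by
\[
\HH^t=\bigoplus_{S\subseteq V}e_S\otimes\tilde H^{t-|S|-1}(\Delta_{V\setminus S}),\qquad e_S=\prod_{v\in S}e_v,
\]
on which $e_v$ acts by multiplication in the first factor and restriction in the second. A module has \textbf{no relations in degrees $\le d$} if its minimal graded free cover is injective in those degrees.

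\begin{theorem}\label{arbitraryThm}
Let $\Delta$ be any $(d-1)$-dimensional complex, let $1\le m<d$, and let $\Theta$ be in general position.
\begin{enumerate}
\item If all singular faces have at most $s$ vertices and $0\le s\le m$, then $\mm^{s+1}H^i_\mm(R^m)=0$ for $i<d-m$. The exponent is best possible whenever $1\le s\le m\le d-2$.
\item If the $E_L$-module $\HH$ has no relations in degrees $\le d$, then $R^m$ is Buchsbaum. The converse holds if $\Theta$ is a regular sequence.
\end{enumerate}
\end{theorem}

Theorems \ref{generalThm} and \ref{arbitraryThm} supply criteria in the settings of \cite[Questions 6.2 and 6.3]{Sa17}. The same calculations give the Hilbert series of $R^d$ for all complexes with isolated singularities (Theorem \ref{enumThm}). For these complexes, this answers a question of \cite{MNS} about topological invariance.

Section \ref{prelim} fixes notation, and Section \ref{calc} computes the local cohomology of $R^m$. The three theorems above are proved in Section \ref{results}, and the Hilbert series is found in Section \ref{enum}. Section \ref{comments} shows why Theorem \ref{mainThm} has no direct analog for larger singular sets.

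\section{Preliminaries}\label{prelim}

Our notation mostly follows \cite{MNS,NS,Sa17}. Numbered references to these papers are to their arXiv versions.

\subsection{Combinatorics and topology}

All cohomology has coefficients in $\field$. We write $\lk F$ for the link of a face $F$, and $\Delta_S$ for the subcomplex induced on $S\subseteq V$. The \textbf{contrastar} of $F$ is $\cost F=\{G\in\Delta:F\not\subseteq G\}$. Put
\[
H^q_F=H^q(\Delta,\cost F)\cong\tilde H^{q-|F|}(\lk F),\qquad H^q_\emptyset=\tilde H^q(\Delta).
\]
If $x$ is a relative interior point of $F\neq\emptyset$, then $H_F^q\cong H^q(\|\Delta\|,\|\Delta\|\setminus x)$. For a vertex $v$, let $\iota_v:H_v^q\to H_\emptyset^q$ be the natural map, so that $U_v^q=\im\iota_v$.

A face $F$ is \textbf{singular} if $H_F^q\ne0$ for some $q\le d-2$. The complex has \textbf{isolated singularities} if it is pure and no face with two or more vertices is singular. Such singularities are \textbf{homologically isolated} if the sum $\sum_vU_v^q$ is direct for each $q\le d-2$. They are \textbf{generically isolated} if, for generic $p_v\in\field^2$, the sum $\sum_vp_v\otimes U_v^q$ is direct for each $q\le d-2$. The latter restates the definition in \cite{Sa17}, read below the top dimension.

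\subsection{The connection to algebra}

Let $A=\field[x_v:v\in V]$. A finitely generated graded $A$-module $M$ is \textbf{quasi-Buchsbaum} if $\mm H^i_\mm(M)=0$ for $i<\dim M$. For the Buchsbaum property we use the criterion of St\"uckrad and Vogel \cite[Theorem I.3.7]{SV}.

\begin{theorem}\label{SVThm}
If $\dim M>0$, then $M$ is Buchsbaum if and only if the canonical maps $\varphi^i:\Ext_A^i(\field,M)\to H_\mm^i(M)$ are surjective for $i<\dim M$.
\end{theorem}

Define a complex $N$ of $A$-modules as follows. A basis of $N^t$ consists of the symbols $G^*x^{-\alpha}$, where $G\in\Delta$, $|G|=t$, $\alpha\in\mathbb N^V$, and $\supp\alpha\subseteq G$. The differential applies the simplicial coboundary $\delta$ to the cochain $G^*$. The variable $x_v$ lowers $\alpha_v$ by one, and it acts as zero when $\alpha_v=0$. Thus
\[
H^t(N)_{-\alpha}=H^{t-1}_{\supp\alpha}.
\]
Let $\check C$ be the \v Cech complex of $A$. The proof of Hochster's formula \cite[Section 5.3]{BH} shows that the multigraded components of $\check C\otimes R$ with a positive coordinate are acyclic, and that the quotient by them is $N$. So there is an $A$-linear quasi-isomorphism $\check C\otimes R\to N$. On cohomology it gives Gr\"abe's description of $H^t_\mm(R)$ \cite{Gr}.

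For a bounded complex $(X,\partial)$ of graded $A$-modules and $1\le c\le\infty$, define
\[
K_c(X)=(E/I^c)\otimes_\field X,\qquad D(\omega\otimes z)=\sum_ve_v\omega\otimes x_vz+(-1)^{|\omega|}\omega\otimes\partial z,
\]
where $I^\infty=0$. Each $e_v$ has cohomological degree $1$ and internal degree $-1$. The complexes $K_1(X)$ and $K_\infty(X)$ are the Koszul cochain complexes of $\Theta$ and of the variables, respectively.

The functor $K_c$ is exact and commutes with mapping cones. Filtering by exterior degree shows that if $X$ has no cohomology below degree $t$, then neither does $K_c(X)$. Hence $K_c$ preserves quasi-isomorphisms. Moreover, if the cone of a map $X\to N$ has no cohomology below degree $d$, then
\begin{equation}\label{replace}
H^t(K_cX)\cong H^t(K_cN)\qquad\text{for }t<d.
\end{equation}
These isomorphisms are $A$-linear and commute with the projections $K_c\to K_1$.

Finally, $K_\infty(M)$ computes $\Ext_A(\field,M)$, which has finite length, so $K_\infty(\check C\otimes M)$ computes it too. The canonical map $\varphi^i$ is induced by the projection $K_\infty(\check C\otimes M)\to\check C\otimes M$ that kills every $e_v$.

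\section{Auxiliary calculations}\label{calc}

In this section $1\le m\le d$, and we assume only that the vectors $p_v$, $v\in F$, have rank $\min(|F|,m)$ for every face $F$. This holds in general position, and it implies $\dim R^m=d-m$. For $m=d$ it says that $\Theta$ is a linear system of parameters \cite[Lemma III.2.4]{St}.

We factor out all of $\Theta$ at once. Koszul double complexes have been used before to detect Buchsbaum modules \cite{CMi} and to prove Schenzel's formula \cite{AY}.

\subsection{Local cohomology}

Identify $E_1$ with the dual of $A_1$, so that $e_v$ is dual to $x_v$. Extend $\Theta$ to a basis $\theta_1,\dots,\theta_m,\xi_1,\dots,\xi_n$ of $A_1$, and let $f_1,\dots,f_m,g_1,\dots,g_n$ be the dual basis. The $g_j$ form a basis of $L$, and
\[
\sum_ve_v\otimes x_v=\sum_if_i\otimes\theta_i+\sum_jg_j\otimes\xi_j.
\]
Let $T_c(Y)$ be the Koszul cochain complex $E_L\otimes Y$ of $\xi_1,\dots,\xi_n$, modulo its part of exterior degree at least $c$. Then
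\begin{equation}\label{factor}
K_c(X)=T_c(K_1X).
\end{equation}

\begin{lemma}\label{socleLem}
Let $X$ be a bounded complex of graded $A$-modules.
\begin{enumerate}
\item The image of $H^t(K_2X)\to H^t(K_1X)$ is the socle of $H^t(K_1X)$.
\item Let $F$ be a face with $|F|\le m$, and suppose that $x_vX=0$ for all $v\notin F$. Then $H^t(K_cX)\to H^t(K_1X)$ is surjective for all $c$ and $t$. In particular, $\mm H^t(K_1X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y=K_1X$. The connecting map of $0\to L\otimes Y\to T_2Y\to Y\to0$ is $z\mapsto\sum_jg_j\otimes\xi_jz$. Since $\Theta$ annihilates its own Koszul cohomology, the kernel of this map is the socle. This proves (1).

For (2), choose a linear section of $E_1\to\Lambda_1$ that sends $p_v$ to $e_v$ for $v\in F$. Its multiplicative extension induces a chain map $K_1X\to K_cX$ that splits the projection.
\end{proof}

\begin{theorem}\label{generalThm}
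Let $\Delta$ be any $(d-1)$-dimensional complex and let $m<d$. For $i\ge0$ there is an isomorphism of $A$-modules
\[
H^{m+i}(K_1N)\cong H_\mm^i(R^m)
\]
that raises internal degrees by $m$ and takes the image of $H^{m+i}(K_{i+2}N)$ onto $\im\varphi^i$. Consequently:
\begin{enumerate}
\item $R^m$ is quasi-Buchsbaum if and only if $H^{m+i}(K_2N)\to H^{m+i}(K_1N)$ is surjective for $0\le i<d-m$.
\item $R^m$ is Buchsbaum if and only if $H^{m+i}(K_{i+2}N)\to H^{m+i}(K_1N)$ is surjective for $0\le i<d-m$.
\end{enumerate}
If $\Theta$ is a regular sequence, then $H^t(K_1N)=0$ for $t<m$, and $K_{i+2}$ may be replaced by $K_\infty$.
\end{theorem}

\begin{proof}
We first check that $H^t(K_1R)$ has finite length for $t<m$. Let $\mathfrak p\ne\mm$ be a prime of $R$ containing $\Theta$, and let $F$ be the face $\{v:x_v\notin\mathfrak p\}$. If $|F|\le m$, then $\Theta$ and the variables outside $F$ generate $\mm$, which is impossible. So $|F|>m$, and the vectors $p_v$, $v\in F$, span $\field^m$. The ring $R_{\mathfrak p}$ is a localization of $\field[\lk F][x_v:v\in F]$, where $\Theta$ can replace $m$ of the polynomial variables. Thus $\Theta$ is regular on $R_{\mathfrak p}$, as needed.

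Write $M=R^m$. The projection onto top Koszul cohomology is a surjective chain map $K_1R\to M[-m]$. Tensoring with $\check C$ gives an exact sequence
\[
0\to Z\to K_1(\check C\otimes R)\to(\check C\otimes M)[-m]\to0.
\]
By the previous paragraph, $Z$ has cohomology only in degrees $\le m-1$. Therefore $T_cZ$ has cohomology only in degrees $\le m+c-2$. By \eqref{factor}, the map
\begin{equation}\label{compare}
H^{m+i}(K_cN)\cong H^{m+i}(K_c(\check C\otimes R))\to H^i(T_c(\check C\otimes M))
\end{equation}
is bijective for $c\le i+1$ and surjective for $c=i+2$. The case $c=1$ is the asserted isomorphism.

The complexes $T_\infty(\check C\otimes M)$ and $T_{i+2}(\check C\otimes M)$ agree in degrees $\le i+1$, so they have the same $i$th cohomology. Since $\Theta M=0$, the complex $K_\infty(\check C\otimes M)$ is the tensor product of $T_\infty(\check C\otimes M)$ with $\Lambda$, the latter having zero differential. Hence the $i$th cohomology groups of all three complexes have the same image in $H^i_\mm(M)$, namely $\im\varphi^i$. Together with \eqref{compare}, this identifies the image of $H^{m+i}(K_{i+2}N)$.

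Statements (1) and (2) now follow from Lemma \ref{socleLem}(1) and Theorem \ref{SVThm}. If $\Theta$ is regular, then $Z$ is acyclic, and \eqref{compare} is bijective for all $c$ and all integers $i$.
\end{proof}

\subsection{Local cohomology: isolated singularities}

Now let $\Delta$ have isolated singularities. For $0\le q\le d-2$, set
\[
M_q=H_\emptyset^q\oplus\bigoplus_vH_v^q\otimes x_v^{-1}\field[x_v^{-1}].
\]
The variable $x_v$ annihilates every summand but the one indexed by $v$. It sends $ux_v^{-j}$ to $ux_v^{-j+1}$ for $j\ge2$, and it sends $ux_v^{-1}$ to $\iota_vu$. Thus $M_q\cong H^{q+1}_\mm(R)$.

The key point is that, below degree $d$, the complex $N$ can be replaced by the direct sum of these modules. This is an instance of the familiar splitting of complexes over a hereditary category, and we prove it directly.

\begin{lemma}\label{formalLem}
For $t<d$ there are $A$-linear isomorphisms
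\[
H^t(K_cN)\cong\bigoplus_{q+b=t-1}H^b(K_cM_q)
\]
that commute with the projections $K_c\to K_1$.
\end{lemma}

\begin{proof}
Fix $q\le d-2$. Choose linear maps $s_\emptyset$ and $s_v$ that assign representing cocycles to the classes in $H^q_\emptyset$ and $H_v^q$. Then choose linear maps $h_v:H_v^q\to\tilde C^{q-1}(\Delta)$ with $\delta h_v=s_v-s_\emptyset\iota_v$. Let $P_q$ be the complex
\[
\bigoplus_vH_v^q\longrightarrow H_\emptyset^q\oplus\bigoplus_vH_v^q\otimes\field[x_v^{-1}],\qquad u\mapsto u\otimes1-\iota_vu\quad(u\in H_v^q),
\]
placed in cohomological degrees $q$ and $q+1$. Here $\mm$ annihilates everything of internal degree zero. The differential is injective with cokernel $M_q$, so $P_q\to M_q[-q-1]$ is a quasi-isomorphism.

Map the first term of $P_q$ to $N^q$ by the $h_v$. Map the second term to $N^{q+1}$ by $s_\emptyset$ and by $ux_v^{-j}\mapsto s_v(u)x_v^{-j}$ for $j\ge0$. This is an $A$-linear chain map. It is an isomorphism on $H^{q+1}$, because $H_F^q=0$ for $|F|\ge2$. So the cone of $\bigoplus_qP_q\to N$ has cohomology only in degree $d$, and \eqref{replace} applies.
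\end{proof}

The maps $\iota_v$ induce
\[
\Phi_b^q:\bigoplus_vp_v\Lambda_{b-1}\otimes H_v^q\longrightarrow\Lambda_b\otimes H_\emptyset^q,
\]
whose image is $J^q_b$. An element of $\Ker\Phi^q_{b+1}$ can be written as $(p_vw_v)_v$ with $w_v\in\Lambda_b\otimes H_v^q$. Its \textbf{associated syzygy} is $y_v=\iota_vw_v$, and every syzygy of type $(q,b)$ arises in this way.

The associated syzygy is well defined up to a \textbf{trivial} one, meaning one with $y_v\in p_v\Lambda\otimes U_v^q$ for all $v$. Trivial syzygies have their entries in $J^q$. They lift modulo every power of $I$, since $e_v^2=0$.

\begin{proposition}\label{structureProp}
For $t<d$ there is an isomorphism of vector spaces
\[
H^t(K_1N)\cong\bigoplus_{q+b=t-1}\big(\Coker\Phi_b^q\oplus\Ker\Phi_{b+1}^q\big),
\]
where the two summands have internal degrees $-b$ and $-b-1$. It has the following properties.
\begin{enumerate}
\item The cokernels are annihilated by $\mm$. An element of $\Ker\Phi^q_{b+1}$ with associated syzygy $y$ is sent by $x_v$ to the class of $y_v$ in $\Coker\Phi_b^q$.
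\item The image of $H^t(K_cN)$ is the direct sum of the cokernels and, in each kernel, the subspace of elements whose associated syzygy lifts modulo $I^c$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{formalLem}, it suffices to compute $H^b(K_1M_q)$ in each internal degree. In degree $-b$ every cochain is a cocycle and the coboundaries form $J_b^q$. This gives $\Coker\Phi_b^q$.

In degree $-b-1$ the cocycles are the sums $\sum_vw_vx_v^{-1}$ with $\sum_vp_v\iota_vw_v=0$. The coboundaries are those with $w_v\in p_v\Lambda\otimes H_v^q$ for all $v$. Since $p_v\ne0$, multiplication by $p_v$ is exact on $\Lambda$. Hence $(w_v)\mapsto(p_vw_v)$ identifies the cohomology with $\Ker\Phi^q_{b+1}$. The same exactness shows that there is no cohomology in lower internal degrees. Statement (1) is read off from the module structure of $M_q$.

For (2), every element of $(E/I^c)\otimes H_\emptyset^q$ is a cocycle, so the cokernels lie in the image. The class of $\sum_v w_vx_v^{-1}$ lies in the image exactly when there are $\tilde w_v\in E_b\otimes H_v^q$ that map to $w_v$ modulo $p_v\Lambda\otimes H_v^q$ and satisfy $\sum_ve_v\iota_v\tilde w_v\in I^c\otimes H^q_\emptyset$. After adding a multiple of $e_v$ to $\tilde w_v$, we may assume that it maps to $w_v$ itself. Now split $H_v^q\cong\Ker\iota_v\oplus U_v^q$. The first component of $w_v$ may be lifted arbitrarily, and the condition on the second components says that $y$ lifts modulo $I^c$.
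\end{proof}

\section{Results}\label{results}

Throughout this section, $\Theta$ is in general position and $1\le m<d$.

\subsection{Isolated singularities}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Apply Theorem \ref{generalThm} and Proposition \ref{structureProp} with $t=m+i$. Since $q+b=m+i-1$, the range $0\le i<d-m$ becomes $m-1\le q+b\le d-2$. Part (1) of the proposition then gives (1). Part (2) of the proposition, with $c=i+2=q+b+3-m$, gives (2).
\end{proof}

\begin{remark}\label{topRem}
The criteria depend only on the space $\|\Delta\|$ and on the vectors $p_v$ at its singular points. Indeed, the singular vertices are exactly the points $x$ with $H^q(\|\Delta\|,\|\Delta\|\setminus x)\ne0$ for some $q\le d-2$, and the maps $\iota_v$ are topological. If $E'$ and $I'$ come from a second triangulation with the same vectors at these points, there is a linear map $E_1\to E_1'$ over $\Lambda_1$ that fixes $e_v$ for singular $v$. Its multiplicative extension takes $I$ into $I'$, so it takes lifts to lifts.
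\end{remark}

In a middle range of $q$, the vectors $p_v$ can be removed from the Buchsbaum criterion as well. Define the $E$-module
\[
\mathcal C^q=(E\otimes H_\emptyset^q)\Big/\sum_ve_vE\otimes U_v^q=\bigoplus_{S\subseteq V}e_S\otimes\Big(H_\emptyset^q\Big/\sum_{v\in S}U_v^q\Big).
\]

\begin{proposition}
Fix $q$ with $m-1\le q\le d-m-1$. The conditions of Theorem \ref{mainThm}(2) hold for this $q$ if and only if multiplication by $\sum_{v\in G}e_v$ is exact on $\mathcal C^q$ for every set $G$ of $m+1$ vertices.
\end{proposition}

\begin{proof}
The ideal $I^{q+b+3-m}$ vanishes in degree $b+1$, every $b\le m-1$ is in range, and syzygies with $b\ge m$ are trivial. So the conditions say that all syzygies lift modulo $I^\infty=0$.

The module $\mathcal C^q$ is the cokernel of $\psi:\bigoplus_ve_vE\otimes U_v^q\to E\otimes H_\emptyset^q$. Since $e_v\notin L$, this is a map of free $E_L$-modules. The kernel of its reduction modulo $L$ is the space of syzygies modulo trivial ones, and the image of $\Ker\psi$ in that space consists of those that lift. The quotient is $\operatorname{Tor}_1^{E_L}(\field,\mathcal C^q)$. Hence the conditions say that $\mathcal C^q$ is free over $E_L$.

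We may now assume that $\field$ is algebraically closed. By \cite[Theorem 3.1]{AAH}, a finite graded module over an exterior algebra is free if and only if every nonzero linear element acts exactly on it. The set of elements of $E_1$ that do not act exactly on $\mathcal C^q$ is closed. It is stable under rescaling the coordinates, because $\mathcal C^q$ is multigraded. So it is a union of coordinate subspaces, and it contains $\field^G$ exactly when it contains $\sum_{v\in G}e_v$. By general position, $L\cap\field^G\neq0$ exactly when $|G|>m$.
\end{proof}

\subsection{Two linear forms}

\begin{proof}[Proof of Theorem \ref{twoThm}]
Purity gives $U_v^0=0$, so we may fix $q\ge1$ and omit it from the notation. As $I^{q+b+1}$ vanishes in degree $b+1$, a lift must satisfy $\sum_ve_v\tilde y_v=0$. Syzygies with $b\ge2$ are trivial. For $b=0$, each condition of Theorem \ref{mainThm} says that every syzygy with $q\le d-2$ is zero, and this is generic isolation. We assume it from now on. It remains to treat $b=1$ and $q\le d-3$.

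Fix a generator $\omega$ of $\Lambda_2$ and write $p_vy_v=\omega\otimes z_v$. This identifies syzygies modulo trivial ones with relations $\sum_vz_v=0$, where $z_v\in U_v$. As the relation varies, $z_v$ runs through $W_v$. Put $W=\sum_vW_v$, and note that
\begin{equation}\label{core}
W\subseteq\sum_{w\ne v}U_w\qquad\text{for every }v.
\end{equation}

(1) Since $p_v\otimes U_v\subseteq J$, we have $y_v\in J$ if and only if $\Lambda_1\otimes z_v\subseteq J$. So the condition is that $\Lambda_1\otimes W\subseteq J$. Suppose that $\sum_wp_w\otimes u_w\in\Lambda_1\otimes W$ with $u_w\in U_w$. Reducing modulo $\sum_{w\ne v}U_w$ and using \eqref{core} gives $u_v\in W_v$. Hence
\[
J\cap(\Lambda_1\otimes W)=\bigoplus_vp_v\otimes W_v,
\]
where the sum is direct by generic isolation. This is all of $\Lambda_1\otimes W$ exactly when $\sum_v\dim W_v=2\dim W$.

(2) Write $\tilde y_v=\sum_we_w\otimes u_{vw}$ with $u_{vw}\in U_v$. Then $\sum_ve_v\tilde y_v=0$ if and only if $u_{vw}=u_{wv}$ for all $v\ne w$. Since $p_vp_w=-p_wp_v\ne0$, a syzygy lifts exactly when its relation is a sum of relations with two terms. If a basis as in the statement exists, every relation is such a sum.

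Conversely, suppose that every relation is such a sum. Then $W_v=\sum_{w\ne v}(U_v\cap U_w)$. Since $p_v$ and $p_w$ span $\Lambda_1$, it follows that $\Lambda_1\otimes W=\bigoplus_vp_v\otimes W_v$. Choose $\eta\in\Lambda_1$ parallel to no $p_v$, and define linear maps $\rho_v:W\to W_v\subseteq W$ by
\[
\eta\otimes z=\sum_vp_v\otimes\rho_v(z).
\]
On $U_v\cap U_w$ the maps $\rho_v$ and $\rho_w$ are nonzero scalars, and all the other maps vanish. So $\rho_v\rho_w$ is a nonzero scalar on $U_v\cap U_w$ and is zero on the intersection indexed by any other pair. Thus $W$ is the direct sum of the pairwise intersections.

Choose a basis of each of these intersections, and a basis of a complement of $W_v$ in each $U_v$. By \eqref{core} the union of these bases is linearly independent. Any basis of $H^q_\emptyset$ extending it has the required property.
\end{proof}

Several of our examples come from one construction.

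\begin{construction}\label{glue}
Let $\Delta=\Delta_1\cup\Delta_2$, where the $\Delta_j$ are Cohen--Macaulay of dimension $d-1$, and put $\Sigma=\Delta_1\cap\Delta_2$. There is an exact sequence
\begin{equation}\label{MV}
0\to R\to\field[\Delta_1]\oplus\field[\Delta_2]\to\field[\Sigma]\to0.
\end{equation}
Suppose that $\dim\Sigma<m\le d-2$. Koszul homology gives the exact sequence
\[
H_1(\Theta;\field[\Sigma])\to R^m\to\field[\Delta_1]/(\Theta)\oplus\field[\Delta_2]/(\Theta)\to\field[\Sigma]/(\Theta)\to0.
\]
The first and fourth modules have finite length, and the third has depth $d-m\ge2$. Therefore
\begin{equation}\label{H1}
H_\mm^1(R^m)\cong\field[\Sigma]/(\Theta).
\end{equation}
If $\Sigma$ is Cohen--Macaulay, we may take $\Delta_j$ to be the join $\Sigma*\sigma_j$, where $\sigma_1$ and $\sigma_2$ are disjoint simplices of the appropriate dimension. We denote the resulting complex by $\Delta(\Sigma)$. All of its singular faces lie in $\Sigma$.
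\end{construction}

\begin{example}[generically isolated, not quasi-Buchsbaum]\label{threePoints}
Let $d\ge4$, let $\Sigma$ consist of three points $1,2,3$, and let $\Delta=\Delta(\Sigma)$. This complex is homotopy equivalent to a graph with two nodes and three parallel edges, whose midpoints are the singular vertices. The only nonzero spaces $U_v^q$ are three lines $\field u_v$ in $H_\emptyset^1\cong\field^2$, subject to the single relation $u_1+u_2+u_3=0$. If $\sum_v\lambda_vp_v\otimes u_v=0$, then $\lambda_1p_1=\lambda_2p_2=\lambda_3p_3$, so every $\lambda_v$ is zero. Thus the singularities are generically isolated. However, \eqref{H1} gives $H^1_\mm(R^2)\cong\field[x]/(x^2)$, which is not annihilated by $\mm$.

This contradicts \cite[Theorem 1.1]{Sa17}. The last step of the proof there needs the inclusion $x_v\Ker\theta_1\subseteq\theta_2\Ker\theta_1$, with the kernel taken in $H_\mm^{i+1}(R)_{-1}$. That does not follow from the corresponding inclusion for the whole of $H_\mm^{i+1}(R)_{-1}$.
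\end{example}

\begin{example}[Buchsbaum, not homologically isolated]\label{suspension}
Let $\Delta$ triangulate the suspension of a Buchsbaum complex $\Gamma$ that is not Cohen--Macaulay. The singular vertices are the two poles, and $U_v^q=H_\emptyset^q$ at both. So the singularities are not homologically isolated, while $R^2$ is Buchsbaum by Theorem \ref{twoThm}.

When $\Delta$ is the join of $\Gamma$ with two points, this can be seen directly. Eliminating the two new variables gives $R^2\cong\field[\Gamma]/(\ell_1\ell_2)$ for generic linear forms $\ell_1,\ell_2$. A Buchsbaum ring modulo a parameter is Buchsbaum \cite[Corollary I.1.11]{SV}.

This disproves \cite[Conjecture 6.4]{Sa17}. It also contradicts \cite[Corollary 4.7]{Sa17}, whose proof overlooks the components of $\Ext_A(\field,R)$ in degrees below $-1$.
\end{example}

\begin{example}[quasi-Buchsbaum, not Buchsbaum]
Let $d\ge4$. Take four $(d-1)$-simplices, any two of which share exactly one vertex, with these six vertices distinct. Their union is homotopy equivalent to the complete graph on four nodes. The nonzero spaces $U_v^q$ are the six distinct lines in $H_\emptyset^1\cong\field^3$ spanned by the classes of its edges.

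The graph is the union of two edge-disjoint spanning paths, so these classes split into two bases. If $p_v=(1,0)$ on one basis and $p_v=(0,1)$ on the other, then $\sum_vp_v\otimes U_v^1$ is direct. It is therefore direct for generic $p_v$. Also $W_v^1=U_v^1$ and $6=2\cdot3$, so $R^2$ is quasi-Buchsbaum. No basis of $\field^3$ meets all six lines, so $R^2$ is not Buchsbaum.
\end{example}

\subsection{Arbitrary singularities}

\begin{proof}[Proof of Theorem \ref{arbitraryThm}(1)]
Let $N_{(j)}\subseteq N$ be the sum of the components with $|\supp\alpha|\le j$. This is a subcomplex of $A$-modules. The quotient $N/N_{(s)}$ has cohomology only in degree $d$. By \eqref{replace} and Theorem \ref{generalThm},
\[
H_\mm^i(R^m)\cong H^{m+i}(K_1N_{(s)})\qquad\text{for }0\le i<d-m.
\]
For $0\le j\le s$, the complex $N_{(j)}/N_{(j-1)}$ is a direct sum over the faces $F$ with $j$ vertices. The summand of $F$ is annihilated by the variables outside $F$. By Lemma \ref{socleLem}(2), $\mm$ annihilates the cohomology of $K_1(N_{(j)}/N_{(j-1)})$. There are $s+1$ such quotients, so the long exact sequences give the bound.

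For sharpness, let $\Sigma$ be the $(s-1)$-skeleton of a simplex with $m+1$ vertices, and let $\Delta=\Delta(\Sigma)$. Then \eqref{H1} gives $H_\mm^1(R^m)\cong\field[x]/(x^{s+1})$.
\end{proof}

The module $\HH$ is $\Ext_A(\field,R)$, written in terms of induced subcomplexes as in the formulas of Hochster and of M.~Miyazaki \cite{MMi}. The freeness criterion is in the spirit of Yamagishi's characterization of Buchsbaum modules by Bass numbers \cite{Ya}.

\begin{proof}[Proof of Theorem \ref{arbitraryThm}(2)]
We first show that $H(K_\infty N)\cong\HH$. Consider the $E$-linear chain map
\[
K_\infty N\to\bigoplus_Se_S\otimes\tilde C^{\bullet}(\Delta_{V\setminus S})
\]
that kills each basis element $e_S\otimes G^*x^{-\alpha}$ with $\alpha\ne0$ or $S\cap G\ne\emptyset$. Filter both sides by $|G|$. For fixed $G$, the Koszul complex $E\otimes\field[x_v^{-1}:v\in G]$ has cohomology with basis $\{e_S\otimes1:S\cap G=\emptyset\}$. So the map is a quasi-isomorphism.

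Let $\epsilon:\HH\to H(K_1N)$ be the natural map, and put $Q=\Coker\epsilon$. By Theorem \ref{generalThm}, $R^m$ is Buchsbaum if $Q^t=0$ for $t<d$, and the converse holds when $\Theta$ is regular. It remains to show that this vanishing holds exactly when $\HH$ has no relations in degrees $\le d$.

The $E_L$-module $K_\infty N$ is free, and its reduction modulo $L$ is $K_1N$. Choose cocycles of $K_\infty N$, homogeneous in both gradings, whose images form a basis of $\im\epsilon$. Let $B$ be their span. They are independent modulo $L$, so they are part of an $E_L$-basis. We obtain an exact sequence of complexes
\begin{equation}\label{freeSeq}
0\to E_L\otimes B\to K_\infty N\to X\to0,
\end{equation}
in which $E_L\otimes B$ has zero differential, $X$ is free over $E_L$, and $H(X/LX)=Q$. The quotient $L^kX/L^{k+1}X$ has cohomology $(E_L)_k\otimes Q$. If $Q=0$, then $X$ is acyclic and $\HH$ is free.

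Otherwise, let $r$ be the least cohomological degree with $Q^r\ne0$. The filtration by powers of $L$ shows that $H^t(L^kX)=0$ for $t<r+k$. Hence $H^t(X)=0$ for $t<r$, and there is an exact sequence
\[
0\to H^r(X)\to Q^r\to L\otimes Q^r.
\]
The internal degrees in $Q^r$ are bounded above, and $L$ has internal degree $-1$. So the last map kills the top component of $Q^r$, and $H^r(X)\ne0$. On the other hand, $\HH^r\to H^r(X)$ is zero, because its composition with the inclusion into $Q^r$ is zero.

The long exact sequence of \eqref{freeSeq} now shows that $E_L\otimes B\to\HH$ is bijective in degrees $\le r$ and is not injective in degree $r+1$. Since $\epsilon(L\HH)=0$, a basis of $B$ is part of a minimal generating set of $\HH$. Thus the first relation of $\HH$ has degree exactly $r+1$. This exceeds $d$ if and only if $Q^t=0$ for all $t<d$.
\end{proof}

\section{An enumerative theorem}\label{enum}

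Now let $m=d$. Write $h_j$ for the $h$-numbers of $\Delta$, and put $h_j'=\dim_\field(R^d)_j$ and $\beta_F^q=\dim_\field H_F^q$. Among complexes with isolated singularities, Novik and Swartz \cite{NS} computed $h'$ when the singularities are homologically isolated and when the depth is $d-1$. Sawaske \cite{Sa19} treated suspensions of Buchsbaum complexes, and found the generic value of $h'_{d-1}$ for every complex. Proposition \ref{structureProp} gives every entry for all complexes with isolated singularities.

\begin{theorem}\label{enumThm}
Let $\Delta$ have isolated singularities, and let $\Theta$ be any linear system of parameters. For $0\le j\le d$,
\[
h_j'=h_j+\dim\Ker\Phi_{d-j}^{j-1}+\sum_{q=0}^{j-2}(-1)^{j-q}\left[\binom dj\beta_\emptyset^q-\binom{d-1}{j}\sum_v\beta_v^q\right],
\]
where the kernel term is zero for $j=0$ and $j=d$.
\end{theorem}

\begin{proof}
The cohomology of $K_1R$ has finite length, so it agrees with that of $\check C\otimes K_1R$, and hence with that of $K_1N$. The Hilbert series of $R$ is $\sum_jh_jz^j/(1-z)^d$. Taking the Euler characteristic of $K_1R$ in internal degree $j-d$ therefore gives
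\[
h_j=h_j'+\sum_{t<d}(-1)^{d-t}\dim H^t(K_1N)_{j-d}.
\]
By Proposition \ref{structureProp}, the space in the sum is $\Coker\Phi_{d-j}^q\oplus\Ker\Phi_{d-j}^{q+1}$ with $q=t-d+j-1$. Here terms with a negative superscript are zero. Regrouping yields
\[
h_j'=h_j+\dim\Ker\Phi_{d-j}^{j-1}+\sum_{q=0}^{j-2}(-1)^{j-q}\big(\dim\Coker\Phi_{d-j}^q-\dim\Ker\Phi_{d-j}^q\big).
\]
The target of $\Phi_{d-j}^q$ has dimension $\binom dj\beta^q_\emptyset$, and its source has dimension $\binom{d-1}j\sum_v\beta_v^q$.
\end{proof}

Miller, Novik, and Swartz asked whether the generic $h'$-vector is determined by the $f$-vector and the homeomorphism type \cite[Section 4]{MNS}. For isolated singularities, Novik and Swartz \cite{NS} proved this with PL homeomorphism in place of homeomorphism.

\begin{corollary}\label{topCor}
If $\Delta$ has isolated singularities and $\Theta$ is generic, then $h'-h$ is a topological invariant of $\|\Delta\|$.
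\end{corollary}

\begin{proof}
As in Remark \ref{topRem}, a homeomorphism matches the singular vertices, the spaces $H_v^q$ and $H_\emptyset^q$ for $q\le d-2$, and the maps $\iota_v$. These data determine the generic rank of each $\Phi_b^q$.
\end{proof}

\section{Comments}\label{comments}

For singularities of positive dimension, our general criterion (Theorem \ref{generalThm}) is stated in terms of cochains, and it is less explicit than Theorem \ref{mainThm}. The examples below show that neither the homeomorphism type nor the lower local cohomology modules can take their place.

\begin{example}
Let $2\le m\le d-2$, and let $\Sigma$ be the simplex on a set $F$ of $m$ vertices. For $\Delta(\Sigma)$, \eqref{replace} allows us to replace $N$ by the sum of its components with $\supp\alpha\subseteq F$. So $R^m$ is Buchsbaum by Lemma \ref{socleLem}(2) and Theorem \ref{generalThm}. If we subdivide $\Sigma$ using a new vertex, the space is unchanged, but \eqref{H1} shows that $R^m$ is not even quasi-Buchsbaum.

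Corollary \ref{topCor} also needs its hypothesis. Let $C_n$ be the $n$-cycle, and let $\Delta=C_n*(C_a\sqcup C_b)$ with $n\ge4$, so that $d=4$. For a generic linear system of parameters, \eqref{MV} gives $H_k(\Theta;R)\cong H_{k+1}(\Theta;\field[C_n])$ for $k\ge1$. This vanishes for $k\ge2$. For $k=1$ it is the annihilator of $(\theta_3,\theta_4)$ in $\field[C_n]/(\theta_1,\theta_2)$, with degrees raised by two. That algebra is Gorenstein with Hilbert function $(1,n-2,1)$, so $h'_3-h_3=n-4$. Thus $C_6*(C_3\sqcup C_4)$ and $C_7*(C_3\sqcup C_3)$ are homeomorphic and have the same $f$-vector, but their generic $h'$-vectors differ.
\end{example}

\begin{example}
Let $d=4$ and $m=2$. Let $\Sigma$ consist of the edges $F_1=\{1,2\}$ and $F_2=\{6,7\}$. Form $\Delta$ by gluing along $\Sigma$ two copies of the ball with facets $\{j,j+1,j+2,j+3\}$, $1\le j\le4$. By \eqref{H1}, $R^2$ is not quasi-Buchsbaum. By \eqref{MV}, the nonzero modules $H^i_\mm(R)$ with $i<4$ are
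\begin{equation}\label{same}
H_\mm^2(R)\cong\field,\qquad H_\mm^3(R)\cong H_\mm^2(\field[x_1,x_2])\oplus H_\mm^2(\field[x_6,x_7]).
\end{equation}

Next take a triangulated solid torus containing $\Sigma$. Form $\Delta'$ by attaching disjoint tetrahedra $\tau_1,\tau_2$ along $F_1,F_2$, and let $N'$ be the complex $N$ of $\Delta'$. Let $X_0\subseteq N'$ be spanned by a cocycle generating $\tilde H^1(\Delta')$. For $j=1,2$, let $X_j$ be spanned by the basis elements $G^*x^{-\alpha}$ with $G\subseteq\tau_j$, $G\not\subseteq F_j$, and $\supp\alpha\subseteq F_j$.

The quotient $N'/(X_0\oplus X_1\oplus X_2)$ has cohomology only in degree $4$, because no nonempty face of the solid torus or of a tetrahedron is singular in it. The component of $X_j$ in degree $-\alpha$ is acyclic unless $\supp\alpha=F_j$, when its cohomology is $\field$ in degree $3$. So $\field[\Delta']$ has the same lower local cohomology \eqref{same}, over a common polynomial ring. However, Lemma \ref{socleLem}(2) applies to each of $X_0,X_1,X_2$. By \eqref{replace} and Theorem \ref{generalThm}, the ring $\field[\Delta']/(\theta_1,\theta_2)$ is Buchsbaum.

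Both complexes have singularity dimension $m-1$. Hence \cite[Question 6.2]{Sa17} cannot be answered by a condition on the maps $H^q_{F\cup\{v\}}\to H_F^q$ with $q\le d-2$, such as the one proposed there.
\end{example}

The module $\HH$ retains more information than the lower local cohomology, and Theorem \ref{arbitraryThm}(2) shows that it decides Buchsbaumness for regular sequences. We do not know how far this extends.

\begin{question}
For an arbitrary complex and generic $\Theta$, does the $E$-module $\HH$ determine whether $R^m$ is quasi-Buchsbaum? Does it determine whether $R^m$ is Buchsbaum when $m$ exceeds the depth of $R$?
\end{question}

\begin{thebibliography}{AAH00}

\bibitem[AAH00]{AAH} A.~Aramova, L.~Avramov, and J.~Herzog. Resolutions of monomial ideals and cohomology over exterior algebras. \emph{Trans. Amer. Math. Soc.} 352 (2000), 579--594.

\bibitem[AY20]{AY} K.~Adiprasito and G.~Yashfe. The partition complex: an invitation to combinatorial commutative algebra. arXiv:2008.01044.

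\bibitem[BH98]{BH} W.~Bruns and J.~Herzog. \emph{Cohen--Macaulay Rings}, revised edition. Cambridge University Press, 1998.

\bibitem[Gr\"a84]{Gr} H.-G.~Gr\"abe. The canonical module of a Stanley--Reisner ring. \emph{J. Algebra} 86 (1984), 272--281.

\bibitem[Lec64]{Lech} C.~Lech. Inequalities related to certain couples of local rings. \emph{Acta Math.} 112 (1964), 69--89.

\bibitem[MiC89]{CMi} C.~Miyazaki. Graded Buchsbaum algebras and Segre products. \emph{Tokyo J. Math.} 12 (1989), 1--20.

\bibitem[MiM89]{MMi} M.~Miyazaki. Characterizations of Buchsbaum complexes. \emph{Manuscripta Math.} 63 (1989), 245--254.

\bibitem[MNS11]{MNS} E.~Miller, I.~Novik, and E.~Swartz. Face rings of simplicial complexes with singularities. \emph{Math. Ann.} 351 (2011), 857--875. arXiv:1001.2812.

\bibitem[NS12]{NS} I.~Novik and E.~Swartz. Face numbers of pseudomanifolds with isolated singularities. \emph{Math. Scand.} 110 (2012), 198--222. arXiv:1004.5100.

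\bibitem[Saw17]{Sa17} C.~Sawaske. Almost Buchsbaumness of some rings arising from complexes with isolated singularities. arXiv:1703.06460.

\bibitem[Saw19]{Sa19} C.~Sawaske. Algebraic $h$-vectors of simplicial complexes through local cohomology, part 1. arXiv:1907.12620.

\bibitem[Sch81]{Sch} P.~Schenzel. On the number of faces of simplicial complexes and the purity of Frobenius. \emph{Math. Z.} 178 (1981), 125--142.

\bibitem[Sta96]{St} R.~Stanley. \emph{Combinatorics and Commutative Algebra}, second edition. Birkh\"auser, 1996.

\bibitem[SV86]{SV} J.~St\"uckrad and W.~Vogel. \emph{Buchsbaum Rings and Applications}. Springer, 1986.

\bibitem[Yam91]{Ya} K.~Yamagishi. Bass number characterization of surjective Buchsbaum modules. \emph{Math. Proc. Cambridge Philos. Soc.} 110 (1991), 261--279.

\end{thebibliography}

\end{document}
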